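\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniqueness and nonuniqueness for ion transport]{Uniqueness and nonuniqueness of weak solutions \\ to a Poisson--Nernst--Planck--Fermi system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Poisson--Nernst--Planck--Fermi system for a saturated mixture of ions and solvent is studied under mixed boundary conditions. J\"ungel and Massimini proved its weak--strong uniqueness. We determine when the strong solution can be dispensed with: weak solutions are unique for all data with a strictly positive solvent concentration if and only if all diffusivities are equal. In that case, arbitrary valences, measurable initial data, and Lipschitz domains are allowed. If two diffusivities differ, by however little, there exist a convex domain in $\R^3$ and a strictly positive nonequilibrium steady state from which a continuum of weak solutions emanates. This steady state lies in $W^{1,m}$ for all $m<3$. The exponent is optimal, since we also prove weak--strong uniqueness for $m=3$.
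\end{abstract}

\maketitle

\section{Introduction}

Ions in a narrow channel compete for space, and their concentrations therefore solve cross-diffusion equations. Entropy methods give global weak solutions to such equations, but they usually give uniqueness only in the presence of a more regular solution. For the Poisson--Nernst--Planck--Fermi system, both results are due to J\"ungel and Massimini \cite{JuMa24}. In this paper, we lower the regularity in their uniqueness theorem to the scaling-critical level and remove the regularity assumption when the diffusivities coincide. Our main result is that it cannot be removed for any other choice of the diffusivities.

\subsection{The model setting}

The ion concentrations $u=(u_1,\ldots,u_n)$, the solvent concentration $u_0=1-\sum_{i=1}^nu_i$, and the correlated electric potential $\Phi$ satisfy
\begin{align}
 &\pa_tu_i+\diver J_i=r_i(u),\quad J_i=-D_i(\na u_i-u_i\na\log u_0+z_iu_i\na\Phi),\label{1.u}\\
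 &\lambda^2(\ell^2\Delta-1)\Delta\Phi=z\cdot u+f\label{1.pf}
\end{align}
in $\Omega_T=\Omega\times(0,T)$, together with $u(0)=u^0$ and
\begin{equation}\label{1.bc}
\begin{aligned}
 &J_i\cdot\nu=\na\Phi\cdot\nu=\na\Delta\Phi\cdot\nu=0&&\mbox{on }\Gamma_N,\\
 &u=u^D,\quad\Phi=\Phi^D,\quad\Delta\Phi=0&&\mbox{on }\Gamma_D.
\end{aligned}
\end{equation}
Here $D_i$ and $z_i$ denote the diffusivity and the valence of the $i$th species, $\lambda$ and $\ell$ the Debye and correlation lengths, $f$ a fixed charge, and $\nu$ the outer normal. We refer to \cite{JuMa24} for the modeling.

Let us review what is known about uniqueness. By \cite[Theorem 2]{JuMa24}, a solution that is Lipschitz continuous in space, uniformly in time, and has strictly positive concentrations is the only weak solution with its data. Two weak solutions are compared in \cite[Sec.~4]{JuMa24} if $D_i=z_i=1$ and $\na\Phi\in L^\infty(\Omega_T)$. That argument, like those of \cite{ChJu18,GeJu18} for related models, needs a closed system for the total concentration and the potential. Such a system is not available if cations and anions are both present.

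Weak--strong uniqueness for general classes of cross-diffusion systems is studied in \cite{HeJu25,GHJ26}. In \cite{GHJ26}, the positivity of the strong solution is removed by means of the regularized entropies of \cite{BRZ22}, and the Lipschitz bound is replaced by a $W^{1,m}$ condition with $m>d$. That paper treats no-flux conditions and Lipschitz continuous diffusion matrices, whereas the matrix of \eqref{1.u} is unbounded near $u_0=0$. Nonuniqueness was recently shown for degenerate systems describing segregating populations \cite{CJSY26,ElPa26}. It originates there at the interface between the supports of the species. Our example starts from strictly positive data.

\subsection{Pressure structure}

In terms of the pressure $p=-\log u_0$, we have
\begin{equation}\label{1.p}
 \sum_{i=1}^n(\na u_i+u_i\na p)=\na p.
\end{equation}
We call an affine function $L:\R^n\to\R$ {\em characteristic}, with speed $D>0$, if
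\begin{equation}\label{1.char}
 \sum_{i=1}^n\frac{\pa L}{\pa u_i}D_i(\na u_i+u_i\na p)=D\big(\na L(u)+L(u)\na p\big)
\end{equation}
holds identically. In the absence of potential and reactions, $L(u)$ then solves a scalar Fokker--Planck equation. By \eqref{1.p}, the function
\begin{equation}\label{1.L}
 L_D(u)=\frac1D+\sum_{i=1}^n\frac{u_i}{D_i-D},\quad D\notin\{D_1,\ldots,D_n\},
\end{equation}
is characteristic with speed $D$. Functions of this type are classical in chromatography \cite{RAA70} and in the theory of Temple systems \cite{Tem83}. Bothe \cite{Bot26} used them to obtain invariant regions and regularity for Maxwell--Stefan systems with additive friction.

\subsection{Main results}

Let $\dom=\{u\in(0,1)^n:\sum_{i=1}^nu_i<1\}$. We denote by $H_D^1(\Omega)$ the space of $H^1(\Omega)$ functions vanishing on $\Gamma_D$, and by $H^2_{D,N}(\Omega)$ the space of those $\vartheta\in H^2(\Omega)\cap H^1_D(\Omega)$ with $\na\vartheta\cdot\nu=0$ on $\Gamma_N$. Except for the reactions, our hypotheses are those of \cite{JuMa24}:
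\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$, $d\le3$, is bounded and Lipschitz, $\Gamma_D\subset\pa\Omega$ is closed and of positive measure, and $\Gamma_N=\pa\Omega\setminus\Gamma_D$.
\item[(H2)] Parameters: $T,\lambda,\ell,D_i>0$, $z_i\in\R$, and $f\in L^2(\Omega)$.
\item[(H3)] Initial data: $u^0:\Omega\to\overline\dom$ is measurable.
\item[(H4)] Boundary data: $u^D\in H^1(\Omega;\dom)$, $\log u_0^D\in L^2(\Omega)$, and $\Phi^D\in H^2(\Omega)$ satisfies $\na\Phi^D\cdot\nu=0$ on $\Gamma_N$ and solves \eqref{1.weak2} below with $u=0$.
\item[(H5)] Reactions: $r_i:\overline\dom\to\R$ is Lipschitz continuous.
\end{itemize}
A {\em weak solution} is a pair $(u,\Phi)$ such that $u\in\overline\dom$ a.e., $u(0)=u^0$,
\begin{align*}
 &u_i-u_i^D\in L^2(0,T;H_D^1(\Omega))\cap H^1(0,T;H_D^1(\Omega)')\subset C^0([0,T];L^2(\Omega)),\\
 &\log u_0\in L^2(0,T;H^1(\Omega)),\quad\Phi-\Phi^D\in L^\infty(0,T;H^2_{D,N}(\Omega)),
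\end{align*}
and for a.e.\ $t$ and all $\phi\in H_D^1(\Omega)$, $\vartheta\in H^2_{D,N}(\Omega)$,
\begin{align}
 \langle\pa_tu_i,\phi\rangle&=\int_\Omega(J_i\cdot\na\phi+r_i(u)\phi)dx,\nonumber\\
 \lambda^2\int_\Omega(\ell^2\Delta\Phi\Delta\vartheta+\na\Phi\cdot\na\vartheta)dx&=\int_\Omega(z\cdot u+f)\vartheta dx.\label{1.weak2}
\end{align}
If $r=0$, a weak solution exists under (H1)--(H4) by \cite[Theorem 1]{JuMa24}. That theorem records $\Phi\in L^2(0,T;H^2(\Omega))$, but the elliptic estimate used in its proof is uniform in time. For the only domain in which we need existence, we verify this estimate in Lemma \ref{lem.H2}.

\begin{theorem}[Weak--strong uniqueness at critical regularity]\label{thm.wsu}
Let (H1)--(H5) hold and let $(\bar u,\bar\Phi)$ be a weak solution with $\bar u_0\ge c_0>0$. Suppose that
$$
 \na\bar u\in L^k(0,T;L^m(\Omega))\quad\mbox{with }\frac2k+\frac dm\le1,\ m>d,\ m\ge2,
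$$
or that $d=3$ and $\na\bar u\in C^0([0,T];L^3(\Omega))$. Then every weak solution $(u,\Phi)$ with the same boundary data satisfies
$$
 \|(u-\bar u)(t)\|_{L^2(\Omega)}\le C\|(u-\bar u)(0)\|_{L^2(\Omega)},\quad0\le t\le T,
$$
where $C$ does not depend on $u$. In particular, $(u,\Phi)=(\bar u,\bar\Phi)$ if the initial data agree.
\end{theorem}

This extends \cite[Theorem 2]{JuMa24}, whose proof also uses the lower bound for $\bar u_0$. The ion concentrations may vanish, and we need neither equilibrium boundary data nor sign conditions on the reactions. The proof combines the relative entropy of \cite{JuMa24} with the two ideas of \cite{GHJ26} mentioned above. The next two theorems are the core of the paper.

\begin{theorem}[Uniqueness for equal diffusivities]\label{thm.uni}
Let (H1)--(H5) hold, let $D_1=\cdots=D_n$, and assume that
\begin{equation}\label{1.solv}
 u_0^0\ge c_0,\quad u_0^D\ge c_0\quad\mbox{in }\Omega\mbox{ for some }c_0>0.
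\end{equation}
Then \eqref{1.u}--\eqref{1.bc} has at most one weak solution.
\end{theorem}

The valences are arbitrary, so the equation for the solvent is not closed. We estimate the differences of all concentrations simultaneously in $L^s(\Omega)$ with $s>1$ close to one. The integrals carry solution-dependent weights, which are chosen to give the quadratic gradient terms a sign.

\begin{theorem}[Nonuniqueness for unequal diffusivities]\label{thm.non}
Let $D_1,\ldots,D_n>0$ be not all equal, let $z\in\R^n$ and $T,\lambda,\ell>0$ be arbitrary, and let $r=0$. There exist a bounded convex domain $\Omega\subset\R^3$, smooth except at one point, and data satisfying (H1)--(H4) with $f\in L^\infty(\Omega)$ such that:
\begin{itemize}
\item[\rm(i)] problem \eqref{1.u}--\eqref{1.bc} has a stationary weak solution $(\bar u,0)$ with $\bar u_i\ge c_0>0$ for $i=0,\ldots,n$ and $\bar u\in W^{1,m}(\Omega;\R^n)$ for all $m<3$;
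\item[\rm(ii)] it has a continuum of weak solutions with $u^0=u^D=\bar u$.
\end{itemize}
\end{theorem}

Hence the space $L^3(\Omega)$ in Theorem \ref{thm.wsu} cannot be replaced by $L^m(\Omega)$ with $m<3$, and we obtain the following characterization.

\begin{corollary}
Fix $n$, $D_i$, $z_i$, $\lambda$, and $\ell$. Weak solutions are unique for all domains and data satisfying (H1)--(H5) and \eqref{1.solv} if and only if $D_1=\cdots=D_n$.
\end{corollary}

The mechanism behind Theorem \ref{thm.non} is as follows. Consider an almost saturated mixture of a slow and a fast species, with diffusivities $d_1<d_2$ and fluxes $\cJ_1$, $\cJ_2$. By \eqref{1.p}, a pressure difference prescribes the current $\cJ_1/d_1+\cJ_2/d_2$, not the volume flux $\cJ_1+\cJ_2$. Small Dirichlet contacts at high and low pressure form a pump, which injects and withdraws the fast species at equal rates. If a volume $V$ of the slow species is pushed into the pump, it is replaced by the volume $\gamma V$ of the fast one, where $\gamma=d_2/d_1>1$.

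We fill a thin cone with infinitely many cells. Each consists of a reservoir of the slow species followed by a pump, and their volumes grow by a factor $\Lambda<\gamma$. The excess volume produced in one cell pushes the next reservoir into its pump. Since $\gamma>\Lambda$, a disturbance does not decay relative to the cell size, and it travels from the vertex to a fixed scale in finite time. The boundary data that drive the pumps are not in thermal equilibrium; see Remark \ref{rem.open}.

Theorems \ref{thm.wsu}, \ref{thm.uni}, and \ref{thm.non} are proved in Sections \ref{sec.wsu}, \ref{sec.uni}, and \ref{sec.non}, respectively. Section \ref{sec.rem} contains two remarks on their scope.

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $c$, $C$ for positive constants. Given two weak solutions with the same boundary data, we set
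$$
 y=u-\bar u,\quad q=p-\bar p,\quad\Psi=\Phi-\bar\Phi.
$$
These functions vanish on $\Gamma_D$. Since $d\le3$, Stampacchia's truncation method \cite{Sta65} for the mixed problem gives $\|\Psi\|_\infty\le C\|\Delta\Psi\|_2$. Testing the difference of the equations \eqref{1.weak2} with $\Psi$, we infer that
\begin{equation}\label{2.Psi}
 \|\na\Psi\|_2+\|\Delta\Psi\|_2\le C\|y\|_1.
\end{equation}
We use repeatedly the chain rule for $t\mapsto\int_\Omega G(u,\bar u)dx$, where $G$ is smooth and $G'(u,\bar u)=0$ on $\Gamma_D$. It follows by mollification in time, which preserves the boundary values.

\begin{lemma}[Relative entropy inequality]\label{lem.rel}
Let $\bar u_0\ge c_0>0$ and $\beta=|\na\bar u|+|\na\bar\Phi|$. There exists an absolutely continuous function $H$ with $c\|y\|_2^2\le H\le C\|y\|_2^2$ and
$$
 \frac{dH}{dt}+c\big(\|\na y\|_2^2+\|\na q\|_2^2\big)\le C\int_\Omega(1+\beta^2)|y|^2dx.
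$$
The constants do not depend on $u$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $\sqrt{n\delta(1+n\delta)}\max_iD_i\le\frac12\min_iD_i$. Let $h(\varrho)=\varrho\log\varrho-\varrho+1$, $\varrho_0=u_0/\bar u_0=e^{-q}$, $\varrho_i=(u_i+\delta)/(\bar u_i+\delta)$ for $i\ge1$, and
$$
 H=\int_\Omega\bigg(\bar u_0h(\varrho_0)+\sum_{i=1}^n(\bar u_i+\delta)h(\varrho_i)\bigg)dx.
$$
The bounds for $H$ hold since $h(\varrho)$ is comparable to $(\varrho-1)^2$ on bounded sets. With $e_i=\log\varrho_i+q$ and $R_i=e_i-\varrho_i+\varrho_0$, the chain rule gives
$$
 \frac{dH}{dt}=\sum_{i=1}^n\int_\Omega\big((J_i-\bar J_i)\cdot\na e_i+\bar J_i\cdot\na R_i+(r_i(u)-r_i(\bar u))e_i+r_i(\bar u)R_i\big)dx.
$$
To justify this near $u_0=0$, we add $\eta>0$ to $u_0$ and $\bar u_0$ in $H$ and use that $\log(u_0+\eta)\to\log u_0$ in $L^2(0,T;H^1(\Omega))$ as $\eta\to0$.

Put $X_i=\na y_i+u_i\na q$, $X=\sum_iX_i$, and $S^2=\sum_i|X_i|^2/(u_i+\delta)$. Subtracting the identities \eqref{1.p} for $u$ and $\bar u$ yields $\na q=X+O(\beta|y|)$. Hence $|\na y|+|\na q|\le C(S+\beta|y|)$ and
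$$
 J_i-\bar J_i=-D_iX_i+O(\beta|y|+|\na\Psi|),\quad\na e_i=\frac{X_i+\delta X}{u_i+\delta}+O(\beta|y|).
$$
By the Cauchy--Schwarz inequality, $|X|\le\sqrt{1+n\delta}\,S$ and $\delta\sum_i|X_i|/(u_i+\delta)\le\sqrt{n\delta}\,S$. The choice of $\delta$ implies that
$$
 \sum_{i=1}^n(J_i-\bar J_i)\cdot\na e_i\le-cS^2+C(\beta^2|y|^2+|\na\Psi|^2).
$$
Since $\na R_i=(1-\varrho_i)\na\log\varrho_i+(1-\varrho_0)\na q$, we have $|\bar J_i\cdot\na R_i|\le C\beta|y|(S+\beta|y|)$. The reaction terms are bounded by $C|y|(|y|+|q|)$, because $|q+e^{-q}-1|\le|q||1-e^{-q}|$. Young's inequality, $\|q\|_2\le C\|\na q\|_2$, and \eqref{2.Psi} finish the proof.
\end{proof}

For $\beta_1\in L^m(\Omega)$ with $m>d$, $m\ge2$, and any $\eta>0$, the H\"older, Gagliardo--Nirenberg, and Young inequalities give
$$
 \int_\Omega\beta_1^2|y|^2dx\le\eta\|\na y\|_2^2+C(\eta)\|\beta_1\|_m^{2/(1-d/m)}\|y\|_2^2.
$$
We apply this to $|\na\bar\Phi|$ with $m=6$ and, in the first case of the theorem, to $|\na\bar u|$. In the second case, $|\na\bar u|$ is the sum of a bounded function and a function that is small in $L^\infty(0,T;L^3(\Omega))$. The latter part is absorbed by the embedding $H^1(\Omega)\hookrightarrow L^6(\Omega)$. In both cases, $dH/dt\le K(t)H$ with $K\in L^1(0,T)$, and Gronwall's lemma proves Theorem \ref{thm.wsu}.

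\section{Proof of Theorem \ref{thm.uni}}\label{sec.uni}

Rescaling time, we may assume that $D_i=1$. By \eqref{1.p},
\begin{equation}\label{3.u0}
 \pa_t(1-u_0)=\diver(\na p+E)+r_*(u),\quad E=(z\cdot u)\na\Phi,\quad r_*=\sum_{i=1}^nr_i,
\end{equation}
and $E\in L^\infty(0,T;L^6(\Omega))$.

\subsection{Lower bound for the solvent}

\begin{lemma}
Under \eqref{1.solv}, the pressure of every weak solution is bounded in $\Omega_T$.
\end{lemma}

\begin{proof}
For $k\ge-\log c_0$, let $\xi=(p-k)^+$ and $m=m(k)=\operatorname{ess\,sup}_t|\{p(t)>k\}|$. Set $g(\xi)=\int_0^\xi\sigma e^{-\sigma}d\sigma$ and $Y(t)=\int_\Omega g(\xi)dx$. Then $Y(0)=0$. We test \eqref{3.u0} with truncations of $\xi$ and remove the truncation:
$$
 e^{-k}Y'+\|\na\xi\|_2^2\le Cm^{1/3}\|\na\xi\|_2.
$$
At a.e.\ time with $Y'>0$, it follows that $\|\xi\|_2^2\le m^{2/3}\|\xi\|_6^2\le Cm^{4/3}$, and thus $Y\le Cm^{4/3}$. Moreover, Chebyshev's inequality gives $|\{\xi>h_0\}|\le m/2$ for some $h_0$ independent of $k$. As $g<1$, this implies that $Y\le\vartheta m$ with $\vartheta=(1+g(h_0))/2<1$. The function $Y$ cannot increase where it exceeds one of these bounds, so both hold for all times. Therefore,
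$$
 g(h)m(k+h)\le\min\{Cm(k)^{4/3},\vartheta m(k)\}\quad\mbox{for }h>0.
$$
Choosing $h$ with $g(h)>\vartheta$, we see that $m(k)\to0$ as $k\to\infty$. For $h\le1$, we have $m(k+h)\le Ch^{-2}m(k)^{4/3}$. The iteration with the steps $h=2^{-j}$, $j\ge1$, gives $m(k+1)=0$ once $m(k)$ is small enough.
\end{proof}

\subsection{Weighted estimates}

Consider two weak solutions and write $a=u_0$, $b=\bar u_0$, $y_0=a-b$, so that $|y_0|\le\sqrt n|y|$. After decreasing $c_0$, we have $a,b\in[c_0,1]$. For $1<s<2$, $0<\kappa\le1$, and a scalar or vector $\xi$, let
$$
 [\xi]=(\kappa^2+|\xi|^2)^{1/2},\quad G(\xi)=[\xi]^s-\kappa^s.
$$
We introduce
\begin{align*}
 \cE_0&=[y_0]^{s-2}|\na y_0|^2+[y_0]^s|\na b|^2,\qquad\cE=[y]^{s-2}|\na y|^2+[y]^s|\na b|^2,\\
 \cR&=\int_\Omega\big((1+|\na\bar\Phi|^2+|\Delta\bar\Phi|)[y]^s+\kappa^s|\na b|^2+\kappa^{s-2}|\na\Psi|^2\big)dx.
\end{align*}
The constants below do not depend on $\kappa$.

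\begin{lemma}[Estimate for the solvent]\label{lem.solv}
There exist $s\in(1,2)$ and a smooth function $\omega\ge1/2$ on $[c_0,1]^2$ such that $F(a,b)=G(a-b)\omega(a,b)$ satisfies, for small $\kappa$ and all $\eta>0$,
$$
 \frac{d}{dt}\int_\Omega Fdx+c\int_\Omega\cE_0dx\le\eta\int_\Omega\cE dx+C(\eta)\cR.
$$
\end{lemma}

\begin{proof}
Set $X=\na\log a$, $Y=\na\log b$, and $Z=X-Y=(\na y_0-y_0Y)/a$. For any function $F(a,b)$, let
$$
 \cQ(F)=\na F_a\cdot X+\na F_b\cdot Y=aF_{aa}|X|^2+(a+b)F_{ab}X\cdot Y+bF_{bb}|Y|^2.
$$

{\em Step 1: A logarithmic functional.} Choose $\varphi$ with $\varphi''(a)=(a-1)/(2a)$. The function $\psi(a,b)=(\varphi(a)-\varphi(b))/(a-b)$ is smooth and symmetric. For $F^0=|y_0|(\log|y_0|+\psi)$ and $y_0>0$, we compute
$$
 2\cQ(F^0)=\frac{a+b}{y_0}|Z|^2+a|X|^2-b|Y|^2=\Big(\frac{a+b}{y_0}+a\Big)|Z|^2+2aZ\cdot Y+y_0|Y|^2.
$$
The determinant of this form is $a+b+ay_0-a^2\ge c_0$. Using the symmetry in $a$ and $b$, we obtain for $y_0\ne0$,
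\begin{equation}\label{3.F0}
 \cQ(F^0)\ge cW,\quad\mbox{where }W=|\na y_0|^2/|y_0|+|y_0||\na b|^2.
\end{equation}

{\em Step 2: The principal part.} For $\omega=1+(s-1)\psi$ and any function $g=g(y_0)$,
\begin{equation}\label{3.prod}
 \cQ(g\omega)=g''\omega T_2+(s-1)\big(g'T_1+g\cQ(\psi)\big),
\end{equation}
where $T_2=\na y_0\cdot Z$ and $T_1=\na\psi\cdot Z+\na y_0\cdot(\psi_aX+\psi_bY)$. Similarly,
$$
 \cQ(F^0)=T_2/|y_0|+\operatorname{sign}(y_0)T_1+|y_0|\cQ(\psi),
$$
and each of these three terms is bounded in modulus by $CW$. Consequently,
$$
 \cQ(|y_0|^s\omega)=(s-1)|y_0|^{s-1}\big(\cQ(F^0)+O((s-1)W)\big).
$$
By \eqref{3.F0}, we can fix $s>1$ such that this is at least $c|y_0|^{s-1}W$ and $\omega\ge1/2$.

If $|y_0|\ge K\kappa$, the functions $G$, $G'$, $G''$ agree with $|y_0|^s$ and its derivatives up to factors that tend to one as $K\to\infty$. We fix $K$ such that $\cQ(F)\ge c\cE_0$ in this region. If $|y_0|\le K\kappa$, then $G''$ is comparable to $\kappa^{s-2}$, $|G'|\le C\kappa^{s-1}$, and $G\le C\kappa^s$. Thus \eqref{3.prod} yields $\cQ(F)\ge(c-C\kappa)\kappa^{s-2}|\na y_0|^2-C\kappa^s|\na b|^2$. For small $\kappa$, we have in both regions
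$$
 \cQ(F)\ge c\cE_0-C\kappa^s|\na b|^2.
$$

{\em Step 3: The remaining terms.} By \eqref{3.u0},
\begin{align*}
 \frac{d}{dt}\int_\Omega Fdx+\int_\Omega\cQ(F)dx&=\int_\Omega\big(\na(F_a+F_b)\cdot\bar E+(z\cdot u)\na F_a\cdot\na\Psi\big)dx\\
 &\phantom{xx}+\int_\Omega\big((z\cdot y)\na F_a\cdot\na\bar\Phi-F_ar_*(u)-F_br_*(\bar u)\big)dx.
\end{align*}
We have $F_a+F_b=(\omega_a+\omega_b)G$ and
$$
 |\na(F_a+F_b)|^2\le C[y]^s\cE_0,\quad|\na F_a|^2\le C\kappa^{s-2}\cE_0,\quad|F_a|\le C[y]^{s-1}.
$$
Hence Young's inequality applies to the first integral on the right-hand side, and the reaction terms are bounded by $C[y]^s$. In the last remaining term, we integrate by parts:
$$
 \int_\Omega(z\cdot y)\na F_a\cdot\na\bar\Phi dx=-\int_\Omega F_a\big(\na(z\cdot y)\cdot\na\bar\Phi+(z\cdot y)\Delta\bar\Phi\big)dx\le\eta\int_\Omega\cE dx+C(\eta)\cR.
$$
This proves the lemma.
\end{proof}

\begin{lemma}[Estimate for the ions]\label{lem.ion}
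Let $\rho=1-b$, $\delta=c_0/4$, and $R=R(\rho)=\delta^2+\rho-\delta\rho^2$. Then
$$
 \frac{d}{dt}\int_\Omega R\,G(y/R)dx+c\int_\Omega\cE dx\le C\int_\Omega\cE_0dx+C\cR.
$$
\end{lemma}

\begin{proof}
Set $\xi=y/R$, $N=\xi\cdot G'(\xi)-G(\xi)$, and $A=\sum_{i,j}\pa_i\pa_jG(\xi)\na\xi_i\cdot\na\xi_j$. Then $N\ge(s-1)G(\xi)$ and $A\ge c[\xi]^{s-2}|\na\xi|^2$. The second radial derivative $G_{rr}$ is nonincreasing, so that $N=\int_0^{|\xi|}rG_{rr}dr\ge\frac12\xi\cdot G''(\xi)\xi$. The Cauchy--Schwarz inequality now gives $|\na N|^2\le2NA$.

The difference $y_i$ solves
$$
 \pa_ty_i=\diver(\na y_i+y_i\na\bar p+B_i)+r_i(u)-r_i(\bar u),\quad B_i=u_i\na q+z_iy_i\na\bar\Phi+z_iu_i\na\Psi.
$$
We test this equation with $\pa_iG(\xi)$, and equation \eqref{3.u0} for $\rho$ with $-R'N$. Since $\na\rho=b\na\bar p$, the terms without $B_i$, $\bar E$, and the reactions produce the dissipation density
$$
 \cQ_1=RA+(R-\rho R')\na N\cdot\na\bar p+2\delta bN|\na\bar p|^2.
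$$
Because of $(R-\rho R')^2=(\delta^2+\delta\rho^2)^2\le4\delta^2R$, we obtain
$$
 \cQ_1\ge\tfrac12RA+(2\delta b-4\delta^2)N|\na\bar p|^2\ge c\cE-C\kappa^s|\na b|^2.
$$
The other terms are bounded by
$$
 C\cE^{1/2}\big([y]^{s/2-1}|B|+[y]^{s/2}|\na\bar\Phi|\big)+C[y]^s.
$$
Finally, $|\na q|=|Z|\le C(|\na y_0|+|y_0||\na b|)$ and $s<2$ imply that $[y]^{s-2}|\na q|^2\le C\cE_0$. Young's inequality concludes the proof.
\end{proof}

\subsection{End of the proof}

Let $H=\int_\Omega(MF+R\,G(y/R))dx$. Choosing first $M$ large and then $\eta$ small in Lemmas \ref{lem.solv} and \ref{lem.ion}, we find that $dH/dt+c\int_\Omega\cE dx\le C\cR$. The function $V=1+|\na\bar\Phi|^2+|\Delta\bar\Phi|$ lies in $L^\infty(0,T;L^2(\Omega))$, and $H^1(\Omega)\hookrightarrow L^4(\Omega)$ is compact. Thus, for every $\eta>0$,
$$
 \int_\Omega V[y]^sdx\le C\|[y]^{s/2}\|_4^2\le\eta\int_\Omega\cE dx+C(\eta)(H+\kappa^s).
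$$
Together with \eqref{2.Psi}, this gives
\begin{equation}\label{3.H}
 \frac{dH}{dt}\le CH+C\kappa^s(1+\|\na b\|_2^2)+C\kappa^{s-2}\|y\|_1^2.
\end{equation}

Suppose that $y(0)=0$ but $y\not\equiv0$. After a shift in time, $\kappa:=\max_{[0,t_1]}\|y\|_1$ is positive for all small $t_1>0$, and it tends to zero as $t_1\to0$. With this $\kappa$, inequality \eqref{3.H} and $H(0)=0$ yield
$$
 \max_{[0,t_1]}H\le C\kappa^s\int_0^{t_1}(1+\|\na b\|_2^2)dt.
$$
On the other hand, Jensen's inequality shows that $H\ge\delta^2\int_\Omega G(y/2)dx\ge c\kappa^s$ at a time at which $\|y\|_1=\kappa$. This is a contradiction for small $t_1$. Hence $y=0$, and $\Psi=0$ by \eqref{2.Psi}.

\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

We first study two neutral species in an infinite cone. The full system is recovered in Section \ref{sec.end} by a blow-up argument at the vertex. The notation of Section \ref{sec.uni} is no longer in force.

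\subsection{Reduction to two species}

Choose $d_1<d_2$ such that $[d_1,d_2]$ contains none of the $D_i$, while there are values $D_i$ on both sides of it. Set $\gamma=d_2/d_1$. We pick numbers $b_i$ with
$$
 b_i(d_1-D_i)>0,\quad\sum_{i=1}^nb_i=0,\quad d_1d_2\sum_{i=1}^n\frac{b_i}{D_i}=1.
$$
The last condition is a normalization, since $\sum_ib_i(1/D_i-1/d_1)>0$. For $v=(v_1,v_2)$, let $v_0=1-v_1-v_2$ and
$$
 l_D(v)=\frac{(d_1-D)(d_2-D)}{D}+(d_2-D)v_1+(d_1-D)v_2,\quad U_i(v)=b_il_{D_i}(v).
$$
By \eqref{1.L}, $l_D$ is characteristic with speed $D$ for the two-species system with diffusivities $d_1$, $d_2$. A direct computation shows that
\begin{equation}\label{4.U}
 1-\sum_{i=1}^nU_i(v)=b_0v_0,\quad L_D(U(v))=M(D)l_D(v),
\end{equation}
where $b_0=-\sum_ib_iD_i>0$ and $M(D)=\sum_ib_i/(D_i-D)$. The values $U_i(1,0)=b_i(d_2-D_i)d_1/D_i$ and $U_i(0,1)=b_i(d_1-D_i)d_2/D_i$ are positive. Therefore,
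\begin{equation}\label{4.pos}
 U_i(v)\ge c\quad\mbox{if }v_1,v_2\ge0\mbox{ and }v_0\ge0\mbox{ is small}.
\end{equation}
As $M<0$ on $[d_1,d_2]$, suitable multiples $V_a$ of $L_{d_a}$ satisfy $V_a(U(v))=v_a$ for $a=1,2$.

\begin{lemma}[Invariant polygon]\label{lem.Q}
There exists $C_0>0$ with the following property. For $C_0\le p_-\le p_+$, there is a compact convex set $Q\subset[0,\infty)^2$ such that $U(Q)$ is a finite intersection of half-spaces $\{L\ge0\}$ with characteristic $L$, and for $v\in[0,\infty)^2$,
$$
 e^{-p_+}\le v_0\le e^{-p_-}\ \Longrightarrow\ v\in Q\ \Longrightarrow\ e^{-p_+-C_0}\le v_0\le e^{-p_-+C_0}.
$$
\end{lemma}

\begin{proof}
Let $n'$ be the number of distinct diffusivities. The function $M$ has a zero between any two consecutive ones that lie on the same side of $[d_1,d_2]$. By \eqref{4.U}, this gives $n'-2$ functions $L_D$ that vanish on the plane $U(\R^2)$. In addition, $n-n'$ independent characteristic functions of the form $u_i/b_i-u_j/b_j$ with $D_i=D_j$ vanish there.

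The gradients of these $n-2$ functions are linearly independent. Indeed, in a vanishing linear combination, multiply the $i$th component by $b_i$ and sum over each group of equal $D_i$. This removes the functions of the second kind, and what remains is a Cauchy matrix, which has full rank. Thus $U(\R^2)$ is their common zero set.

We intersect this plane with the half-spaces $V_1\ge0$, $V_2\ge0$, $L_{D'}\ge0$, and $L_{D''}\le0$, where $D'=2d_2e^{p_+}$ and $D''=d_1e^{p_-}/2$. For large $D$, we have $M(D)>0$, and $L_D(U(v))$ has the sign of $v_0-\sum_ad_av_a/(D-d_a)$. The last sum lies between $d_1(1-v_0)/D$ and $2d_2(1-v_0)/D$, which yields both implications.
\end{proof}

\subsection{The problem in a cone}

Fix $\Lambda\in(1,\gamma)$ and set
$$
 h=\frac{\Lambda-1}{5},\quad\xi=\frac{h}{16\gamma^2},\quad\theta=\frac{\gamma-1}{\gamma}\,\xi,\quad\sigma=\frac{\gamma-\Lambda}{4\gamma}\,\theta.
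$$
Four more parameters will be chosen, in this order: $\tau_0$ large, and $g$, $\mu\le g$, and $\alpha$ small. We put
$$
 \tau=\tau_0/g,\quad\tau'=\Lambda^{-2/3}\tau,\quad\eps=\mu^2.
$$
Up to the end of Section \ref{sec.amp}, the constants $c$, $C$ do not depend on these four parameters.

We describe the axis of the cone both by $x>0$ and by the volume coordinate $s=x^3/3$. The {\em contacts} are the points $s_j=x_j^3/3$, $j\in\Z$, given by $s_{j+6}=\Lambda s_j$ and the following table. Its last two rows are extended $6$-periodically.
$$
\begin{array}{c|cccccc}
 j&0&1&2&3&4&5\\\hline
 s_j&1&1+h&1+2h&1+2h+\sigma&1+3h&1+4h\\
 g_j&\mu&\mu&\mu&g&g&g\\
 \bar P(s_j)&0&\mu&0&\mu&\mu+g&\mu
\end{array}
$$
A contact is called {\em strong} if $j\equiv3,4,5\pmod 6$ and {\em weak} otherwise. The $k$th {\em cell} is $(\Lambda^k,\Lambda^{k+1})$. In the cell $(1,\Lambda)$, the reservoir is $(s_0,s_2)$ and the pump is $[s_3,s_5]$.

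Between the contacts, we extend $\bar P$ as an affine function of $1/x$. Then $\bar I=-x^4\pa_s\bar P$ is piecewise constant. It satisfies $|\bar I|\le Cgx$ between adjacent strong contacts and $|\bar I|\le C\mu x$ elsewhere. Moreover, $\bar I\le-cg$ in $(s_3,s_4)$ and $\bar I>0$ in $(s_4,s_5)$. We define $P_j$ by
\begin{equation}\label{4.Pj}
 \bar I(s_j+)-\bar I(s_j-)=g_jx_j(P_j-\bar P(s_j)).
\end{equation}
The sequence $(P_j)$ is $6$-periodic, and $|P_j|\le C$. The boundary states $v^j$ are given by
$$
 v_0^j=e^{-1/\alpha-P_j/\eps},\qquad v_2^j=0\ \mbox{ if }j\equiv1\ (\mathrm{mod}\ 6),\qquad v_1^j=0\ \mbox{ otherwise}.
$$
Let $Q$ be the set of Lemma \ref{lem.Q} for $p_\pm=1/\alpha\pm\max_j|P_j|/\eps$. On $Q$, the scaled pressure $P=-\eps(\log v_0+1/\alpha)$ satisfies $|P|\le C$, and $v_0\to0$ uniformly as $\alpha\to0$.

Let $\omega\subset\R^2$ be a smooth convex domain of area one that contains the origin and whose boundary contains a segment with midpoint $x_*'$. We consider the cone
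$$
 K_\alpha=\{(x,x')\in\R\times\R^2:x>0,\ x'\in\alpha x\omega\}.
$$
Let $B_j\subset K_\alpha$ be the half-ball of radius $c_*\alpha x_j$ centered at the point $(x_j,\alpha x_jx_*')$ of the flat face. Here $c_*$ is so small that these half-balls are disjoint and avoid the curved part of $\pa K_\alpha$. Let $S_j$ be a concentric closed disc in the flat face. We denote by $\chi_j$ the minimizer of the Dirichlet integral among the functions equal to one on $S_j$ and to zero outside $B_j$. The radius of $S_j$ is determined by
\begin{equation}\label{4.cap}
 \int_{K_\alpha}|\na\chi_j|^2=\alpha^2g_jx_j,
\end{equation}
so it is of order $\alpha^2g_jx_j$. The configuration is invariant under the dilation by $\Lambda^{1/3}$.

A {\em cone solution} is a function $v:K_\alpha\times[0,\tau]\to Q$, with $\na v$ square integrable on bounded sets and $v=v^j$ on $S_j$, such that
\begin{equation}\label{4.v}
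 \pa_tv_a+\diver\cJ_a=0,\quad\cJ_a=-d_a(\eps\na v_a+v_a\na P),\quad a=1,2,
\end{equation}
holds weakly for all $H^1$ test functions of bounded support that vanish on the discs. We define the inflow at a contact and the volume produced in the cells below the $k$th one by
\begin{equation}\label{4.Xi}
 m_{aj}(t)=-\frac1{\alpha^2}\int_{K_\alpha}\cJ_a\cdot\na\chi_j,\qquad\Xi_k(t)=-(\gamma-1)\sum_{j<6k,\ j\ \mathrm{strong}}\int_0^tm_{1j}\,dt'.
\end{equation}

\subsection{Limit $\alpha\to0$}

\begin{lemma}\label{lem.thin}
Every sequence of cone solutions with $\alpha\to0$ has a subsequence along which the cross-sectional means of $v$ and $P$ converge weakly in $L^2(0,\tau;H^1_{\rm loc}(0,\infty))$ to some $w=(w_1,w_2)$ and $P$, and the $m_{aj}$ converge weakly in $L^2(0,\tau)$. The limits satisfy $w_a\ge0$, $w_1+w_2=1$, $|P|\le C$, and
\begin{align}
 &\pa_tw_a+\pa_sI_a=\sum_jm_{aj}\delta_{s_j},\quad I_a=-d_ax^4(\eps\pa_sw_a+w_a\pa_sP),\label{4.L1}\\
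 &\frac{m_{1j}}{d_1}+\frac{m_{2j}}{d_2}=g_jx_j(P_j-P(s_j)),\qquad m_{aj}\le0\ \mbox{ if }v_a^j=0,\label{4.L2}\\
 &\|m_{aj}\|_{L^2(0,\tau)}^2\le Cg_jx_j^2(\tau+\eps x_j^2),\qquad F:=I_1+I_2=\sum_{s_j<s}(m_{1j}+m_{2j}).\label{4.L3}
\end{align}
The initial value of $w$ is the weak limit of the means of $v(0)$, and each $\Xi_k(t)$ converges to the corresponding sum for the limit.
\end{lemma}

We call a solution to \eqref{4.L1}--\eqref{4.L3} with these bounds a {\em line solution}.

\begin{proof}
{\em Step 1: Energy estimate.} Put $u=U(v)$ and $\zeta_i=\eps\log u_i+P$. Since $l_{D_i}$ is characteristic, $\pa_tu_i=D_i\diver(u_i\na\zeta_i)$. We have $\zeta_i=\pa\eta/\pa u_i$ for
$$
 \eta(u)=\eps\sum_{i=1}^nu_i(\log u_i-1)-u_0(P+\eps).
$$
For small $\alpha$, \eqref{4.pos} gives $u_i\ge c$, $|\zeta_i|\le C$, and $|\eta|\le C\eps$. Let $\zeta_i^D=\sum_j(\zeta_i|_{S_j})\chi_j$, and let $\psi(x)$ be a standard cutoff function between $x=R$ and $x=2R$. By \eqref{4.cap},
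$$
 \int_{K_\alpha}(|\na\psi|^2+\psi^2|\na\zeta_i^D|^2)\le C\alpha^2R,\quad\int_{K_\alpha}\psi^2|\zeta_i^D|\le C\alpha^3R^3.
$$
We test with $(\zeta_i-\zeta_i^D)\psi^2$ and use Young's inequality. Because of $\na P=\sum_iu_i\na\zeta_i$, we obtain for all $R>0$,
\begin{equation}\label{4.en}
 \frac1{\alpha^2}\int_0^\tau\int_{K_\alpha\cap\{x<R\}}(|\na P|^2+\eps^2|\na v|^2)\le CR(\tau+\eps R^2).
\end{equation}
Together with \eqref{4.cap}, this proves the bound in \eqref{4.L3} uniformly in $\alpha$. In particular, the series for $\Xi_k$ converges uniformly.

{\em Step 2: The equations.} By \eqref{4.en}, the means are bounded in $L^2(0,\tau;H^1_{\rm loc}(0,\infty))$. The functions $v$ and $P$ differ from their means by $O(\alpha)$, locally in $L^2$ with respect to $\alpha^{-2}$ times the Lebesgue measure. The Aubin--Lions lemma, applied between the contacts, shows that the means of $v$ converge strongly. Hence the normalized fluxes through the cross-sections converge weakly to $I_a$. Testing \eqref{4.v} with $\alpha^{-2}\phi(s,t)(1-\sum_j\chi_j)$ and using $|B_j|=O(\alpha^3)$, we arrive at \eqref{4.L1} and the initial condition.

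It follows that $F$ is piecewise constant in $s$ with the jumps $m_{1j}+m_{2j}$. Its limit at $s=0$ vanishes, since \eqref{4.en} implies that $\int_0^\tau\int_0^1F^2x^{-2}dxdt<\infty$. This proves \eqref{4.L3}.

{\em Step 3: The contact conditions.} As $\cJ_1/d_1+\cJ_2/d_2=-\na P$, Green's formula gives
$$
 \frac{m_{1j}}{d_1}+\frac{m_{2j}}{d_2}=\frac1{\alpha^2}\int_{B_j}\na P\cdot\na\chi_j=g_jx_j(P_j-\widehat P_j),
$$
where $\widehat P_j$ is the mean of $P$ over the spherical part of $\pa B_j$ with the weight $|\na\chi_j|$. By Harnack's inequality and the boundary gradient estimate, this weight is at most a constant times its average. We apply the trace and Poincar\'e inequalities in $K_\alpha\cap\{|x-x_j|<\alpha x_j\}$. They show that $\widehat P_j$ differs from the cross-sectional mean at $x_j$ by at most $C(\alpha x_j)^{-1/2}$ times the $L^2$ norm of $\na P$ in this set. By \eqref{4.en}, this is $O(\alpha^{1/2})$ in $L^2(0,\tau)$, and the identity in \eqref{4.L2} follows.

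Let $v_a^j=0$, and let $\phi(s,t)\ge0$ be supported near $s_j$ and compactly in $(0,\tau)$. Then $\phi\min\{v_a/\delta,1\}$ is a test function. On $\{v_a<\delta\}$, we have $\cJ_a\cdot\na v_a/\delta\le d_a\delta|\na P|^2/(4\eps)$. The limit $\delta\to0$ yields $\int_0^\tau\int_{K_\alpha}(v_a\pa_t\phi+\cJ_a\cdot\na\phi)\ge0$. Dividing by $\alpha^2$, letting $\alpha\to0$, and comparing with \eqref{4.L1}, we find that $m_{aj}\le0$.
\end{proof}

\begin{lemma}\label{lem.stat}
Every stationary line solution satisfies $\Xi_1(\tau)\le C\mu\tau$ and, for $k\in\Z$,
$$
 w_2\le e^{-\bar P/\eps}\ \mbox{ in }\Lambda^k(s_0,s_2),\qquad w_1\le e^{-\bar P/\eps}\ \mbox{ in }\Lambda^k(s_2,s_6).
$$
\end{lemma}

\begin{proof}
By \eqref{4.Pj}, \eqref{4.L1}, and \eqref{4.L2}, the bounded function $\pi=P-\bar P$ solves
$$
 \pa_s(x^4\pa_s\pi)=\sum_jg_jx_j\pi(s_j)\delta_{s_j}.
$$
Thus $|\pi|$ is a bounded convex function of $1/x\in(0,\infty)$, and so it is nondecreasing in $x$. If $\pi\not\equiv0$, then $x^2\pa_x|\pi|$ grows at least linearly in $x$, which contradicts the boundedness. Hence $P=\bar P$.

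We can now write $I_a=-d_a\eps x^4e^{-\bar P/\eps}\pa_s(w_ae^{\bar P/\eps})$. By the sign condition in \eqref{4.L2}, $w_ae^{\bar P/\eps}$ is a subsolution in the stated intervals. Since $\bar P=0$ at their endpoints, the maximum principle gives the pointwise bounds.

On an interval adjacent to a weak contact, $I_1$ is constant, and integrating $I_1/x^4$ over it shows that $|I_1|\le C(\eps+\mu)x$. The sum of the $m_{1j}$ over the strong contacts of a cell is the difference of two such values. Summing over the cells, we obtain $\Xi_1(\tau)\le C\mu\tau$.
\end{proof}

\subsection{Amplification in one cell}\label{sec.amp}

We call a cone solution $v$ {\em triggered} if there is a stationary cone solution $\bar v$ such that one of the following conditions holds:
\begin{itemize}
\item[(a)] $v(0)=\bar v$ in $\{s>1\}$, and $v$ satisfies $\Xi_0(\tau')\ge\theta$;
\item[(b)] $v(0)=(\bar v_1+\bar v_2,0)$ in $\{s_2<s<s_2+\xi\}$, and $v(0)=\bar v$ in the rest of $\{s>1\}$.
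\end{itemize}
Triggered line solutions are defined in the same way.

\begin{proposition}\label{prop.amp}
The parameters $\tau_0$, $g$, $\mu$, $\alpha$ can be chosen such that $\Xi_1(\tau)>\Lambda\theta$ for every triggered cone solution, while $\Xi_1(\tau)<\Lambda\theta$ for every stationary one.
\end{proposition}

\begin{proof}
It suffices to choose $\tau_0$, $g$, $\mu$ such that the statement holds for line solutions. Indeed, a sequence of counterexamples with $\alpha\to0$ would produce a counterexample among the line solutions, by Lemma \ref{lem.thin}. Lemma \ref{lem.stat} settles the stationary case for small $\mu$.

Let $w$ be a triggered line solution. We write $\|\cdot\|$ for the norm of $L^1(0,\tau)$. By $o(1)$ we denote quantities that tend to zero as $\mu\to0$ for fixed $\tau_0$ and $g$, uniformly in $w$ and for $s$ in bounded sets. Since $\eps=\mu^2$, the bounds of Lemma \ref{lem.stat} are $o(1)$ in $L^1$. By \eqref{4.L3},
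\begin{equation}\label{4.m}
 \sum_{s_j<s}\|m_{aj}\|\le C\sqrt g\,\tau x+o(1),\qquad\sum_{s_j<s,\ j\ \mathrm{weak}}\|m_{aj}\|=o(1).
\end{equation}
With $\kappa=d_1w_1+d_2w_2$ and $\varphi_a=d_aw_a/\kappa$, the fluxes read
\begin{equation}\label{4.I}
 F=-x^4\kappa\pa_s(P+\eps\log\kappa),\quad I_a=\varphi_aF-\eps x^4\frac{d_1d_2}{\kappa}\pa_sw_a.
\end{equation}
Note that $\varphi_1+\varphi_2=1$ and $w_a/\gamma\le\varphi_a\le\gamma w_a$. The expression $\kappa^{-1}\pa_sw_a$ is a constant multiple of $\pa_s\log\kappa$. Hence, after an integration by parts, the last term in \eqref{4.I} contributes only $o(1)$ for test functions whose derivative in $s$ has bounded variation.

{\em Step 1: Finite speed of propagation.} Let $A_-$ and $A_+$ be open intervals without contacts, adjacent to a closed interval $A$ from the left and from the right. Suppose that $w_a(0)=o(1)$ in $L^1(A_-\cup A\cup A_+)$, that $A$ contains no strong contact if $a=2$, and that
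\begin{equation}\label{4.speed}
 2\gamma\|F^+\|\le|A_-|\ \mbox{ in }A_-,\qquad2\gamma\|F^-\|\le|A_+|\ \mbox{ in }A_+,
\end{equation}
where $F^\pm=\max\{\pm F,0\}$. We claim that
\begin{equation}\label{4.shield}
 \sup_{t\le\tau}\int_Aw_a(t)ds+\sum_{s_j\in A}\|m_{aj}\|=o(1).
\end{equation}
Let $\phi(\cdot,t)$ be a trapezoidal function of height one. Its ramps occupy the outer halves of $A_-$ and $A_+$ at $t=0$ and move towards $A$ with the speeds $\gamma F^+$ and $\gamma F^-$, respectively. By \eqref{4.speed}, they stay in $A_\mp$. Then $w_a\pa_t\phi+\varphi_aF\pa_s\phi\le0$, and \eqref{4.L1} gives
$$
 \int w_a(t)\phi(t)ds-\sum_{s_j\in A}\int_0^tm_{aj}dt'\le o(1).
$$
The claim follows from \eqref{4.m} and from $m_{1j}\le0$ at the strong contacts.

{\em Step 2: Large cells are inactive.} By \eqref{4.m}, $\|F\|\le C\tau x+o(1)$. The intervals $A_-=\Lambda^k(s_2,s_3)$ and $A_+=\Lambda^k(s_5,s_6)$ have length at least $cx^3$ for $x$ in the $k$th cell. If $\tau_0$ is large, Step 1 therefore applies with $a=1$ to every cell that meets $\{x\ge\tau\}$. In each such cell, $w_1\bar I$ is $o(1)$ in $L^1$ and $\|m_{1j}\|=o(1)$. Consequently, the function
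$$
 G(s,t)=-(\gamma-1)\sum_{s_j<s,\ j\ \mathrm{strong}}m_{1j}(t)\ge0
$$
satisfies
\begin{equation}\label{4.G}
 \|G(s)\|\le C\sqrt g\,\tau\min\{x,\tau\}+o(1).
\end{equation}

{\em Step 3: Leakage through the contacts.} Let $\pi=P-\bar P+\eps\log\kappa$, so that $|\pi|\le C$. It follows from \eqref{4.Pj}, \eqref{4.L2}, \eqref{4.L3}, and \eqref{4.m} that
\begin{equation}\label{4.F}
 F=d_2\bar I+G-d_2\sum_{s_j<s}g_jx_j\pi(s_j)+o(1)\quad\mbox{in }L^1(0,\tau).
\end{equation}
We show that the sum is small for $s\le\Lambda$. By \eqref{4.I}, $F=\kappa\bar I-x^2\kappa\pa_x\pi$. Hence, for $g<x<X:=\exp(g^{-2})$,
$$
 x^2\kappa\pa_x\pi=d_2\sum_{g<x_j<x}g_jx_j\pi(s_j)-E,\quad E=G+(d_2-d_1)w_1\bar I+O(g^2)+o(1),
$$
where the term $O(g^2)$ comes from the contacts with $x_j\le g$. Step 2 and $|\bar I|\le Cgx$ imply that
$$
 e(t):=\int_g^X\frac{|E|}{x^2\kappa}dx\quad\mbox{satisfies}\quad\|e\|\le C\sqrt g\,\tau\log(\tau/g)+o(1).
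$$

Fix $t$ and set $\tilde\pi(x)=\pi(x)-\int_x^XE/(x^2\kappa)$. Then $|\tilde\pi-\pi|\le e$, $|\tilde\pi(X)|\le C$, and
\begin{equation}\label{4.pi}
 x^2\kappa\pa_x\tilde\pi=d_2\sum_{g<x_j<x}g_jx_j\pi(s_j).
\end{equation}
Suppose that $\tilde\pi=e+\delta$ with $\delta>0$ at a point with $x>g$ and $s\le\Lambda$. On the component of $\{\tilde\pi>e\}$ containing this point, we have $\pi>0$, so the right-hand side of \eqref{4.pi} is nondecreasing. It is nonnegative immediately to the right of the left endpoint, since either this endpoint is $g$, or $\tilde\pi$ rises there from the value $e$. Thus $\tilde\pi$ is nondecreasing on the component, the component extends up to $X$, and $\pi\ge\delta$ for $s\ge\Lambda$. Now \eqref{4.pi} gives $\pa_x\tilde\pi\ge cg\delta/x$ for $s\ge\Lambda^2$. Hence $C\ge\tilde\pi(X)\ge cg\delta\log X$, which means that $\delta\le Cg$.

The same argument applies to $-\tilde\pi$. Therefore $|\pi|\le2e+Cg$ for $x>g$, $s\le\Lambda$, and
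$$
 d_2\sum_{s_j\le\Lambda}g_jx_j\|\pi(s_j)\|\le Cg(\|e\|+g\tau)\le C\tau_0\sqrt g\log(\tau_0/g^2)+o(1).
$$
Given $\tau_0$, we choose $g$ so small that the first term is at most $\sigma$. By \eqref{4.F},
\begin{equation}\label{4.leak}
 \|F-d_2\bar I-G\|\le\sigma+o(1)\quad\mbox{for }1<s<\Lambda.
\end{equation}

{\em Step 4: The volume balance.} Suppose that $\Xi_1(\tau)\le\Lambda\theta$. Then \eqref{4.leak} shows that $\|F-d_2\bar I\|\le2\gamma\theta$ in $(1,\Lambda)$ for small $\mu$. Since $4\gamma^2\theta<h/4$, the properties of $\bar I$ allow us to apply Step 1 with the following choices:
\begin{align*}
 a=2:&\quad A_-=(s_0,s_0+\tfrac h2),&&A=A_2:=[s_0+\tfrac h2,s_1],&&A_+=(s_1,s_2);\\
 a=1:&\quad A_-=(s_2+\tfrac h4,s_2+\tfrac h2),&&A=A_1:=[s_2+\tfrac h2,s_4],&&A_+=(s_4,s_5).
\end{align*}
As $F$ does not depend on $s$ in the interior of $A_a$, \eqref{4.shield} gives $\int_0^\tau\int_{A_a}\varphi_a|F|dsdt=o(1)$.

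Let $\phi(s)$ be the trapezoidal function that rises from zero to one on $A_2$ and falls to zero on $A_1$. We first test the equation for $w_1$ with $(s-s_3)^+\phi$:
$$
 0\le C+\int_0^\tau\int_{s_3}^{s_2+h/2}\varphi_1Fdsdt+o(1).
$$
Here $\bar I\le-cg$ and $\|F-d_2\bar I\|\le C$, so that $g\int_0^\tau\int_{s_3}^{s_4}w_1dsdt\le C$ for small $\mu$. Thus there exists $t\in(\tau',\tau)$ with
$$
 \int_{s_3}^{s_4}w_1(t)ds\le C/\tau_0\le\sigma.
$$
The last inequality fixes $\tau_0$.

Next, we test with $\phi$. Using $\varphi_1=1-\varphi_2$, \eqref{4.m}, and \eqref{4.leak}, we obtain
$$
 \int(w_1(t)-w_1(0))\phi\,ds=\int_0^t(F|_{A_2}+m_{13})dt'+o(1)\ge\Xi_0(\tau')-\sigma-\|m_{13}\|-o(1).
$$
Set $\xi_0=0$ in case (a) and $\xi_0=\xi$ in case (b). We have $w_1(0)=1-o(1)$ in $L^1(s_0,s_2)$ and $s_3-s_2=\sigma$, so the left-hand side is at most $2\sigma-\xi_0+o(1)$. For small $\mu$, it follows that $\|m_{13}\|\ge\Xi_0(\tau')+\xi_0-4\sigma$. Hence, in both cases,
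\begin{align*}
 \Xi_1(\tau)&\ge\Xi_0(\tau')+(\gamma-1)\|m_{13}\|\ge\gamma\Xi_0(\tau')+(\gamma-1)(\xi_0-4\sigma)\\
 &\ge\gamma\theta-4(\gamma-1)\sigma>\Lambda\theta.
\end{align*}
This contradiction finishes the proof.
\end{proof}

\subsection{The domain and the steady state}

All parameters are now fixed, and the constants may depend on them. Let $\Omega\subset K_\alpha$ be a bounded convex domain that coincides with $K_\alpha$ in $\{s<\Lambda\}$ and is smooth away from the origin. We set
$$
 \Gamma_D=\{0\}\cup\bigcup_{j\le0}S_j.
$$
Then (H1) holds. Let $\rho_k=\Lambda^{k/3}$, $Z_k=\Omega\cap\{\Lambda^k<s<\Lambda^{k+1}\}$ for $k<0$, and $Z_0=\Omega\cap\{s>1\}$.

\begin{lemma}\label{lem.H2}
It holds that $\|\vartheta\|_{H^2(\Omega)}\le C\|\Delta\vartheta\|_2$ for all $\vartheta\in H^2_{D,N}(\Omega)$.
\end{lemma}

\begin{proof}
In a smooth bounded convex domain, every $H^1$ vector field $Y$ satisfies
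$$
 \int\Big(|\diver Y|^2-\sum_{i,j}\pa_iY_j\pa_jY_i\Big)\ge-2\langle Y_{\rm tan},\na_{\rm tan}(Y\cdot\nu)\rangle;
$$
see \cite[Theorem 3.1.1.1]{Gri85}. The field $\na\vartheta$ is tangential on $\Gamma_N$ and normal on the discs. The vertex and the rims of the discs have zero $H^1$ capacity. By truncating its modulus and multiplying by cutoff functions, we approximate $\na\vartheta$ in $H^1(\Omega)$ by fields $Y$ with the same boundary behavior that vanish near the vertex and the rims. For these fields, the vertex can be rounded off, and $Y_{\rm tan}$ and $Y\cdot\nu$ have disjoint supports. In the limit, $\|\na^2\vartheta\|_2\le\|\Delta\vartheta\|_2$. It remains to use $\|\na\vartheta\|_2^2=-\int_\Omega\vartheta\Delta\vartheta$ and the Poincar\'e inequality.
\end{proof}

\begin{lemma}\label{lem.steady}
Equations \eqref{4.v} have a stationary weak solution $\bar v:\Omega\to Q$ with $\bar v=v^j$ on $S_j$, $j\le0$, and no flux through $\Gamma_N$. It satisfies $\|\na\bar v\|_{L^{7/2}(Z_k)}\le C\rho_k^{-1/7}$ for $k\le0$.
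\end{lemma}

\begin{proof}
Bounded data that are constant on each disc extend to $H^1(\Omega)$ by means of the $\chi_j$, since $\sum_{j\le0}x_j<\infty$. With homogeneous Neumann conditions on $\Gamma_N$, we solve
$$
 \Delta\hat p=0,\quad\hat p|_{S_j}=-\log v_0^j,\qquad\diver(e^{-\hat p}\na\eta_a)=0,\quad\eta_a|_{S_j}=v_a^j/v_0^j.
$$
The maximum principle gives $p_-\le\hat p\le p_+$ and $0\le\eta_a\le C$. The functions $1+\eta_1+\eta_2$ and $e^{\hat p}$ solve the same linear problem and hence coincide. Thus $\bar v_a=e^{-\hat p}\eta_a$ defines a stationary solution with $\bar v_0=e^{-\hat p}$ and values in $Q$.

The claimed estimate is invariant under scaling, so we rescale $Z_k$ to unit size. Away from the discs, the gradients are bounded by the local estimates for the Neumann problem. Near a disc, we reflect evenly across the flat face. Let $\delta$ be the distance to the rim, and let $1-W$ be the Newtonian equilibrium potential of the disc. Its explicit form in oblate spheroidal coordinates shows that, on bounded sets,
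$$
 0\le W\le C\delta^{1/2},\quad|\na W|\ge c\delta^{-1/2}.
$$
By comparison, $|\hat p-\hat p|_{S_j}|\le CW$. Interior and boundary gradient estimates on balls of radius $\delta/2$ yield $|\na\hat p|\le C\delta^{-1/2}\le C|\na W|$. Therefore $1-e^{-KW}$ is a supersolution to $\Delta\eta-\na\hat p\cdot\na\eta=0$ for large $K$. The same reasoning then gives $|\eta_a-\eta_a|_{S_j}|\le CW$ and $|\na\eta_a|\le C\delta^{-1/2}$. Finally, $\delta^{-1/2}$ is locally in $L^{7/2}$.
\end{proof}

We define $u^D=\bar u=U(\bar v)$ and $f=-z\cdot\bar u$. By Lemma \ref{lem.H2}, there is a solution $\Phi^D\in H^2_{D,N}(\Omega)$ to \eqref{1.weak2} with $u=0$. Then (H4) holds, and $(\bar u,0)$ is a stationary weak solution because each $l_{D_i}$ is characteristic. Its strict positivity follows from \eqref{4.U} and \eqref{4.pos}. Moreover, $\int_{Z_k}|\na\bar u|^m\le C\rho_k^{3-m}$ is summable for $m<3$. This proves part (i) of the theorem.

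\subsection{End of the proof}\label{sec.end}

For $N<0$, let $(u^N,\Phi^N)$ be a weak solution, given by \cite[Theorem 1]{JuMa24}, with the initial datum
$$
 u^N(0)=\begin{cases}U(\bar v_1+\bar v_2,0)&\mbox{if }s\in\Lambda^N(s_2,s_2+\xi),\\ \bar u&\mbox{otherwise}.\end{cases}
$$
This datum takes values in $U(Q)$. We set $t_k=\eps\tau\rho_k^2$ and consider indices $N\le k<0$ with $t_k\le T$.

{\em Step 1: Scale-invariant estimates.} Let $y$, $q$, and $H$ be as in Lemma \ref{lem.rel}, applied to $u^N$ and $\bar u$. Lemma \ref{lem.steady}, the compact embedding $H^1\hookrightarrow L^{14/3}$, and scaling give
$$
 \int_{Z_l}|\na\bar u|^2|y|^2\le\eta\int_{Z_l}|\na y|^2+\frac{C(\eta)}{\rho_l^2}\int_{Z_l}|y|^2\quad\mbox{for all }\eta>0.
$$
We use this for $l\ge k$, while the cells with $l<k$ contribute at most $C\rho_k$. Thus
$$
 \frac{dH}{dt}+c(\|\na y\|_2^2+\|\na q\|_2^2)\le C\rho_k^{-2}H+C\rho_k,\quad H(0)\le C\rho_k^3.
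$$
Gronwall's lemma, \eqref{2.Psi}, and Lemma \ref{lem.H2} show that, uniformly in $N$ and $k$,
\begin{equation}\label{4.scale}
 \sup_{t\le t_k}\big(\|y\|_2^2+\|\Phi^N\|_{H^2(\Omega)}^2\big)+\int_0^{t_k}(\|\na y\|_2^2+\|\na q\|_2^2)dt\le C\rho_k^3.
\end{equation}

Let $L$ be one of the characteristic functions defining $U(Q)$. By \eqref{1.char}, the function $L=L(u^N)$ solves
$$
 \pa_tL=D\diver(\na L+L\na p^N)+\diver(e(u^N)\na\Phi^N)
$$
with a linear function $e$, and $L\ge0$ initially and on $\Gamma_D$. We test with $-\min\{L^-/\delta,1\}$. The first term on the right contributes at most $D\delta\|\na p^N\|_2^2/4$. The second one is an $L^1(\Omega)$ function. Letting $\delta\to0$ and using \eqref{4.scale}, we obtain
\begin{equation}\label{4.Lminus}
 \sup_{t\le t_k}\|L^-\|_1\le C\int_0^{t_k}(1+\|\na u^N\|_2)\|\Phi^N\|_{H^2(\Omega)}dt\le C\rho_k^{7/2}.
\end{equation}

{\em Step 2: Blow-up at the vertex.} Take any sequence of pairs $N\le k$ with $k\to-\infty$, and consider the rescaled functions $u^N(\rho_k\,\cdot\,,\eps\rho_k^2\,\cdot\,)$. By \eqref{4.scale}, Lemma \ref{lem.steady}, and the Poincar\'e inequality, they and their pressures are bounded in $L^2(0,\tau;H^1)$ on bounded parts of $K_\alpha$. The gradients of the rescaled potentials are $O(\rho_k)$ in $L^2$. By the Aubin--Lions lemma, a subsequence converges a.e., and the fluxes converge weakly in $L^2$ on bounded sets.

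After rescaling, the bound in \eqref{4.Lminus} becomes $C\rho_k^{1/2}$. Hence the limit equals $U(v)$ with $v\in Q$. Since $V_a$ is characteristic with speed $d_a$, the function $v$ is a cone solution. In the same way, the rescaled steady states converge along a subsequence to a stationary cone solution.

For a weak solution $u$ in $\Omega$, define
$$
 \Theta_k[u]=\frac{\gamma-1}{\alpha^2\Lambda^k}\sum_{j<6k+6,\ j\ \mathrm{strong}}\int_0^{t_k}\int_\Omega\sum_{i=1}^n\frac{\pa V_1}{\pa u_i}J_i\cdot\na\chi_j.
$$
By \eqref{4.cap}, this is a continuous linear functional of the fluxes in $L^2$. A change of variables shows that, along the above subsequence,
\begin{equation}\label{4.Theta}
 \Theta_k[u^N]\to\Xi_1(\tau),\quad\Theta_{k-1}[u^N]\to\Lambda\Xi_0(\tau'),
\end{equation}
where $\Xi_0$ and $\Xi_1$ refer to $v$.

{\em Step 3: Induction over the cells.} We claim that there exists $k_*<0$ such that
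\begin{equation}\label{4.ind}
 \Theta_k[\bar u]<\Lambda\theta\le\Theta_k[u^N]\quad\mbox{for all }N\le k\le k_*.
\end{equation}
If the first inequality failed along a sequence $k\to-\infty$, Step 2 would give a stationary cone solution with $\Xi_1(\tau)\ge\Lambda\theta$. This contradicts Proposition \ref{prop.amp}.

Suppose that the second inequality fails for a sequence of pairs $N\le k$ with $k\to-\infty$. For each $N$, we may take $k\ge N$ minimal with this property. Along a subsequence, either $k=N$, or $k>N$ and $\Theta_{k-1}[u^N]\ge\Lambda\theta$. The limit $v$ satisfies condition (b) in the first case and, by \eqref{4.Theta}, condition (a) in the second one. Hence $v$ is triggered, but $\Xi_1(\tau)\le\Lambda\theta$. This again contradicts Proposition \ref{prop.amp}.

{\em Step 4: Limit $N\to-\infty$.} Since $\bar u\in H^1(\Omega;\R^n)$ and $y$ is bounded, Lemma \ref{lem.rel} bounds $u^N$ and $p^N$ in $L^2(0,T;H^1(\Omega))$. By the Aubin--Lions lemma, a subsequence of $(u^N)$ converges a.e.\ and in $L^2(\Omega_T)$ to some $u$. The pressures converge weakly in $L^2(0,T;H^1(\Omega))$ to $-\log u_0$, the potentials converge weakly* in $L^\infty(0,T;H^2(\Omega))$, and the fluxes converge weakly in $L^2(\Omega_T)$.

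As $u^N(0)\to\bar u$ in $L^2(\Omega)$, the limit is a weak solution with the initial datum $\bar u$. By \eqref{4.ind},
$$
 \Theta_k[u]\ge\Lambda\theta>\Theta_k[\bar u]\quad\mbox{for all }k\le k_*.
$$
Thus $u$ differs from $\bar u$ on every interval $(0,t_k)$. For each $t_0\in[0,T)$, the function that equals $\bar u$ up to time $t_0$ and $u(t-t_0)$ afterwards is, with its potential, again a weak solution. These solutions are pairwise different, which proves part (ii).

\section{Remarks on the scope of the results}\label{sec.rem}

\begin{remark}[Free energy]\rm
The free energy balance does not select one of the solutions of Theorem \ref{thm.non}. Since $\bar u_i\ge c_0$, we may test with $\log((u_i+\delta)/(\bar u_i+\delta))$ and let $\delta\to0$. This shows that every weak solution with these data has the regularity $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ stated in \cite{JuMa24}. Adding $p-\bar p+z_i\Phi$ to the test function and using dominated convergence, we obtain the identity
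$$
 \frac{d}{dt}\int_\Omega\bigg(\sum_{i=0}^nu_i\log\frac{u_i}{\bar u_i}+\frac{\lambda^2}{2}\big(|\na\Phi|^2+\ell^2|\Delta\Phi|^2\big)\bigg)dx=-\sum_{i=1}^n\int_\Omega D_iu_i\na\mu_i\cdot\na(\mu_i-\bar\mu_i)dx,
$$
where $\mu_i=\log(u_i/u_0)+z_i\Phi$ and $\sqrt{u_i}\na\log u_i$ is read as $2\na\sqrt{u_i}$.
\qed\end{remark}

\begin{remark}[Cases not covered]\label{rem.open}\rm
The example is three-dimensional, its Dirichlet boundary has infinitely many components, and its boundary data are discontinuous at the vertex and not in thermal equilibrium. All this is permitted by the hypotheses of the existence theorem in \cite{JuMa24}. We do not know whether, for unequal diffusivities, rough initial data can cause nonuniqueness when the boundary data are in equilibrium or when $d\le2$. We also do not know whether condition \eqref{1.solv} can be removed from Theorem \ref{thm.uni}.
\qed\end{remark}

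\end{document}
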